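\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dimH}{\dim_{\rm H}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Lyapunov spectrum: a short proof]{Lyapunov spectrum for multimodal maps:\\ a short proof}
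\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gelfert, Przytycki, and Rams that describes the dimension spectrum of Lyapunov exponents of a generalized multimodal map in terms of its geometric pressure. The proof does not need their bounded distortion hypothesis.
\end{abstract}

\subjclass[2020]{37D25, 37D35, 28A78, 37E05, 37C45}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{GPR}. That theorem concerns a smooth map $f$ with non-flat critical points which acts transitively on a compact set $K\subset\R$. It expresses the Hausdorff dimension of the level sets of the Lyapunov exponent through the Legendre transform of the geometric pressure. It also treats points whose exponent oscillates, and it determines which exponents occur.

For expanding maps such formulas are classical, see \cite{Wei}. Critical points were admitted in \cite{GPR10} for rational maps and in \cite{IT} for multimodal maps. In \cite{GPR} the upper bound comes from conformal measures and Pliss times. The lower bound rests on the equality of variational and hyperbolic pressure \cite{PR}, on the multifractal formalism for repellers, and on a construction from \cite{GPR10}. Small exponents are excluded by means of the Topological Collet--Eckmann condition or, alternatively, of Rivera-Letelier's theorem on exponential shrinking of components \cite{RL}.

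We need none of these results. We fix one interval $V$ and study \emph{loops}, the subintervals of $V$ that some iterate maps diffeomorphically onto $V$. The proof consists of three observations.
\begin{itemize}
\item A family of loops carries an invariant measure. So the definition of pressure bounds the number of orbit segments that end at large scale. Segments that do not return to large scale are subexponentially few. This gives the upper bound.
\item Loops can be concatenated. So the pairs (growth rate, exponent) attained by families of loops form a closed convex set. It contains the pairs (entropy, exponent) of ergodic measures, hence the graph of the Legendre transform. This gives the lower bound.
\item While the iterates of an interval stay short, the derivative at \emph{each} of its points exceeds the growth of its length by at most a subexponential factor, even if the interval is folded. So any periodic point in it has a controlled multiplier. This excludes small exponents.
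\end{itemize}

Several ingredients have earlier sources. The closest work in method is that of Chung, Rivera-Letelier, and Takahasi \cite{CRT} on large deviations and of Arima \cite{Ari} on Birkhoff spectra, both for topologically exact maps. They too obtain upper bounds from horseshoes. Arima proves a version of Katok's theorem \cite{Kat} over a fixed base interval and concatenates the resulting branches. Our base interval is chosen as his is, and it does the job of the `bridges' of \cite{GPR10,GPR}. Lemma~\ref{l:linear} is a standard estimate, used for instance by Tsujii \cite{Tsu}. Lemma~\ref{l:telescope} belongs with the telescope lemma of \cite{Prz90,GPR} and the subexponential distortion bounds of \cite[Proposition 3.1]{CRT}. Lemma~\ref{l:tails} is a form of the pull-back count of \cite{PRS,GPR}, phrased with cylinders as in Hofbauer's work \cite{Hof}. Section~\ref{s:complete} follows the outline, due to Rivera-Letelier, in \cite[Appendix B]{GPR}, with one application of Lemma~\ref{l:telescope} replacing the theorem of \cite{RL}.

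\subsection{Generalized multimodal maps}

The setting is the class $\sA_+$ of \cite{PR,GPR}. Thus $f\colon U\to\R$ is a $C^2$ map of an open set $U\subset\R$, and $K$ is the set of points whose orbit stays in a given finite union $\hat I\subset U$ of compact intervals. The set $K$ is infinite, $f(K)=K$, and $f|_K$ is topologically transitive with positive entropy. In particular $K$ has no isolated points. The set $\Crit$ of critical points is finite and lies in $K$. Each $c\in\Crit$ is non-flat, which we use only in the form
\begin{equation}\label{e:nonflat}
\Lambda_0^{-1}\le \frac{|f'(y)|}{|y-c|^{d(c)-1}}\le \Lambda_0
\qquad\text{for }0<|y-c|\le R_0,
\end{equation}
with constants $d(c)\ge2$, $\Lambda_0\ge1$, $R_0>0$.

The set $K$ is \emph{weakly isolated} if it has a neighborhood $U'\subset U$ such that all periodic orbits contained in $U'$ lie in $K$.

\subsection{Exceptional sets}

Let $S'$ consist of $\Crit$ and of the points at which $f|_K$ is not open. The map is \emph{non-exceptional} if every nonempty $E\subset K$ with
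\[
f(E)\subset E\quad\text{and}\quad (f|_K)^{-1}(E)\setminus S'\subset E
\]
is dense in $K$.

\subsection{Lyapunov exponents}

Write $x_k=f^k(x)$ and $\Phi_n(x)=\log|(f^n)'(x)|$. The lower and upper limits of $\Phi_n(x)/n$ are denoted by $\underline\chi(x)$ and $\overline\chi(x)$, and by $\chi(x)$ when they agree. For real $\alpha\le\beta$ put
\[
\cL(\alpha,\beta)=\{x\in K\colon \underline\chi(x)=\alpha,\ \overline\chi(x)=\beta\},
\qquad \cL(\alpha)=\cL(\alpha,\alpha).
\]
Let $\cM$ be the set of invariant probability measures on $K$. For $\mu\in\cM$ let $h_\mu$ be its entropy and $\chi(\mu)=\int\log|f'|\,d\mu$. The infimum and supremum of $\chi(\mu)$ over $\cM$ are $\chi_{\inf}$ and $\chi_{\sup}$.

\subsection{Pressure and Legendre-like transform}

For $t\in\R$ and $\alpha\ne0$ let
\[
P(t)=\sup_{\mu\in\cM}\big(h_\mu-t\chi(\mu)\big),\qquad
F(\alpha)=\frac1{|\alpha|}\inf_{t\in\R}\big(P(t)+t\alpha\big),
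\]
and let $F(0)=\lim_{\alpha\to0+}F(\alpha)$. By ergodic decomposition, ergodic measures suffice to compute $P$, $\chi_{\inf}$, and $\chi_{\sup}$. Directly from the definition,
\begin{equation}\label{e:asymptotes}
0\le P(t)-\max\{-t\chi_{\inf},-t\chi_{\sup}\}\le P(0).
\end{equation}
Hence $F\ge0$ on $[\chi_{\inf},\chi_{\sup}]$ and $F=-\infty$ elsewhere. If $\chi_{\inf}=0$, then $\alpha F(\alpha)$ is concave and nonnegative on $(0,\chi_{\sup}]$. So $F$ is monotone there, and the limit $F(0)$ exists.

\subsection{Main result}

We use the convention $\dimH\emptyset=0$.

\begin{theorem}\label{main}
Let $(f,K)\in\sA_+$ be non-exceptional, with $K$ weakly isolated. If $\alpha\le\beta\le\chi_{\sup}$ and $\beta>0$, then
\begin{equation}\label{e:main}
\min\{F(\alpha),F(\beta)\}\le\dimH\cL(\alpha,\beta)\le\max\{0,F(\beta)\}.
\end{equation}
In particular $\dimH\cL(\alpha)=F(\alpha)$ for all $\alpha\in[\chi_{\inf},\chi_{\sup}]\setminus\{0\}$. Furthermore,
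\begin{gather}
\dimH\cL(0)\ge F(0),\label{e:zero}\\
\{x\in K\colon -\infty<\chi(x)<\chi_{\inf}\}=\emptyset,\label{e:small}\\
\{x\in K\colon \overline\chi(x)>\chi_{\sup}\}=\emptyset,\label{e:large}\\
\dimH\{x\in K\colon 0<\overline\chi(x)<\chi_{\inf}\}=0.\label{e:dimzero}
\end{gather}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{GPR}. There bounded distortion is assumed, $\alpha>0$ is required when $\chi_{\inf}=0$, and the upper bound has $\max_{[\alpha,\beta]}F$ in place of $F(\beta)$. The upper bound in \eqref{e:main} appears in \cite[Theorem 2]{GPR} for maps without indifferent periodic orbits. We do not address the further refinements for $K=\hat I$ in \cite[Theorems 2 and 3]{GPR}.
\end{remark}

Assertion \eqref{e:large} follows from Lemma~\ref{l:sup}, and \eqref{e:small} is proved in Section~\ref{s:complete}. The others are proved in Section~\ref{s:proof}. The hypotheses of Theorem~\ref{main} are in force throughout.

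\section{Tools}\label{s:tools}

\subsection{Conventions and quoted results}

Fix $\delta_0>0$ such that the closed $\delta_0$-neighborhood $N$ of $K$ lies in $U'$. Let $L\ge1$ bound $|f'|$ and $|f''|$ on $N$. We say that $f^n$ is \emph{defined} on an interval $J$ if $f^k(J)\subset N$ for $0\le k<n$. Weak isolation enters only through the following consequence of the intermediate value theorem:
\begin{equation}\label{e:fixed}
\parbox{0.8\textwidth}{if $f^n$ is defined on a compact interval $J$ and $f^n(J)\supset J$, then $f^n$ has a fixed point in $J\cap K$.}
\end{equation}
Let $K^*$ be the set of points of $K$ whose orbit avoids $\Crit$. The letter $C$ denotes constants that may change from line to line. They may depend on parameters already fixed, such as $\e$ and $t$, but not on the number of iterates.

Besides textbook ergodic theory \cite{Wal} and the mass distribution principle, we quote three facts.

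\smallskip\noindent\textbf{(F1)} \emph{Every $\mu\in\cM$ satisfies $0\le h_\mu\le\chi(\mu)$.} This combines $\chi(\mu)\ge0$, see \cite[Theorem B]{Prz93} or \cite[Appendix A]{RL}, with Ruelle's inequality \cite{Rue}. In particular $\mu(K^*)=1$, and no critical point is periodic.

\smallskip\noindent\textbf{(F2)} \emph{If $\mu\in\cM$ is ergodic, then for $\mu$-almost every $x$}
\[
\lim_{\delta\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\delta))=h_\mu,
\]
where $B_n(x,\delta)=\{y\in K\colon |y_k-x_k|\le\delta\text{ for }0\le k<n\}$; see \cite{BK}.

\smallskip\noindent\textbf{(F3)} \emph{Suppose all periodic orbits in $K$ are hyperbolic repelling. For each $\delta>0$ there is $r>0$ such that, for all $z\in K$ and $n\ge0$, every component of $f^{-n}(B(z,r))$ that meets $K$ has length at most $\delta$.} This is the usual qualitative consequence of the absence of wandering intervals \cite[Chapter IV]{dMvS}; see \cite[Lemma 2.10]{PR}. It is used once, in Section~\ref{s:complete}.

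\subsection{Maximal growth}

\begin{lemma}\label{l:sup}
For each $\e>0$ there is $C$ such that $\Phi_n\le n(\chi_{\sup}+\e)+C$ on $K$ for all $n$.
\end{lemma}

\begin{proof}
Otherwise there are arbitrarily long orbit segments on which the mean of $\log|f'|$ exceeds $\chi_{\sup}+\e$. Their empirical measures accumulate at some $\mu\in\cM$. Since $\log|f'|$ is upper semicontinuous, $\chi(\mu)\ge\chi_{\sup}+\e$, which is absurd.
\end{proof}

\subsection{Distortion along an orbit}

For $x\in K^*$ put
\[
A_n(x)=\sum_{k=0}^{n-1}\frac{|(f^k)'(x)|}{|f'(x_k)|},
\qquad c_0=\min\Big\{\frac1{4L},\frac{\delta_0}{2L}\Big\}.
\]

\begin{lemma}\label{l:linear}
If $\rho A_n(x)\le c_0$, then $f^n$ is defined on $\overline B(x,\rho)$, and
\[
\tfrac12\le (f^k)'(y)/(f^k)'(x)\le2\qquad\text{for } y\in\overline B(x,\rho),\ 0\le k\le n.
\]
\end{lemma}

\begin{proof}
Suppose the estimate holds for all indices up to $k<n$. For $j\le k$ we get $|y_j-x_j|\le2\rho|(f^j)'(x)|\le 2c_0L\le\delta_0$. Therefore
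\[
\sum_{j=0}^k\Big|\frac{f'(y_j)}{f'(x_j)}-1\Big|\le 2L\rho A_n(x)\le\frac12 ,
\]
and $(f^{k+1})'(y)/(f^{k+1})'(x)$ lies between $1/2$ and $e^{1/2}$.
\end{proof}

\begin{lemma}\label{l:pesin}
Let $\mu\in\cM$ be ergodic with $\chi(\mu)>0$. For each $\kappa>0$ there is $A>0$ such that
\[
\mu\{x\colon A_n(x)\le A\,|(f^n)'(x)|\}\ge1-\kappa\qquad\text{for all }n\ge1.
\]
Moreover, $K$ contains a hyperbolic repelling periodic point.
\end{lemma}

\begin{proof}
Let $\hat x=(x_k)_{k\in\mathbb Z}$ be typical for the natural extension of $\mu$. By Birkhoff's theorem $\Phi_j(x_{-j})/j\to\chi(\mu)$, and hence $\log|f'(x_{-j})|=o(j)$. So
\[
\hat A(\hat x)=\sum_{j\ge1}\frac1{|f'(x_{-j})|\,|(f^j)'(x_{-j})|}<\infty .
\]
The $n$th partial sum equals $A_n(x_{-n})/|(f^n)'(x_{-n})|$, and $x_{-n}$ has distribution $\mu$. Thus it suffices to choose $A$ so that $\hat A\le A$ with probability at least $1-\kappa$.

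A measure $\mu$ as above exists by positivity of the entropy and (F1). Put $r=c_0/\hat A(\hat x)$ and $J_n=\overline B\big(x_{-n},r/|(f^n)'(x_{-n})|\big)$. By Lemma~\ref{l:linear}, $f^n(J_n)\supset \overline B(x_0,r/2)$, and $|(f^n)'|>1$ on $J_n$ for large $n$. By Poincar\'e recurrence $J_n\subset \overline B(x_0,r/2)$ for infinitely many $n$. Now apply \eqref{e:fixed}.
\end{proof}

\section{Preliminary constructions}\label{s:prelim}

\subsection{The base interval}

For $x\in K^*$ let $[x]$ be the set of $y\in K^*$ such that $y_m=x_k$ for some $m,k\ge0$. This set is forward invariant, and it contains all noncritical preimages in $K$ of its points. As $f$ is non-exceptional,
\begin{equation}\label{e:dense}
[x]\text{ is dense in }K\text{ for every }x\in K^*.
\end{equation}
We make no other use of that hypothesis. Note that all points of $[x]$ have the same lower and upper exponents.

Fix a hyperbolic repelling periodic point $p\in K$, of period $\ell$. Call a real number \emph{aperiodic} if it is not a periodic point of $f|_K$. Aperiodic numbers are dense in $\R$: an open interval that meets $K$ contains infinitely many points of $[p]$, and only $\ell$ of these can be periodic.

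Choose a compact interval $V\subset N$ with aperiodic endpoints and $p\in\interior V$. Take it so short that the local inverse $g$ of $f^{2\ell}$ at $p$ contracts $V$ into itself, and $f^{2\ell}$ is defined on $g(V)$.

\begin{definition}
A \emph{branch of order $n$} is a compact interval $W$ on which $f^n$ is defined and has no critical point, and such that $f^n(W)=V$. A \emph{loop} is a branch of positive order contained in $V$.
\end{definition}

\begin{lemma}\label{l:connect}
\textup{(a)} For each $\eta>0$ there is a finite family of branches such that every ball $B(z,\eta)$ with $z\in K$ contains one of them.

\textup{(b)} For each $x\in K^*$ the set $[x]$ meets $\interior V$.
\end{lemma}

\begin{proof}
The intervals $g^i(V)$ are branches shrinking to $p$. Pulling them back, we see that every point of $[p]$ lies in arbitrarily short branches. By \eqref{e:dense}, $[p]$ has a finite subset that is $\eta/2$-dense in $K$. This gives (a). Part (b) is immediate from \eqref{e:dense}.
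\end{proof}

\subsection{Loops}

If $W,W'$ are loops of orders $n,n'$, then their \emph{concatenation} $(f^n|_W)^{-1}(W')$ is a loop of order $n+n'$. Every loop meets $K$, by \eqref{e:fixed}.

\begin{lemma}[Closing]\label{l:closing}
For each $\eta>0$ there is $C_\eta$ with the following property. Let $\cJ$ be a finite family of disjoint compact intervals in $V$. Suppose that on each of them $f^n$ is defined, has no critical point, and has an image containing a ball of radius $\eta$ centered in $K$. Then for some $m\le C_\eta$, at least $\#\cJ/C_\eta$ of these intervals contain a loop of order $n+m$ on which $|\Phi_{n+m}-\Phi_n|\le C_\eta$.
\end{lemma}

\begin{proof}
Each image contains a branch from the finite family of Lemma~\ref{l:connect}(a). Pull back the branch that occurs most often.
\end{proof}

\begin{lemma}\label{l:horseshoe}
If $\cW$ is a nonempty finite family of disjoint loops of order $n$, then for every $t\in\R$
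\[
\log\#\cW\le nP(t)+\sup_{\bigcup\cW}t\Phi_n .
\]
\end{lemma}

\begin{proof}
Let $X$ be the compact set of points of $K$ whose $f^n$-orbit stays in $\bigcup\cW$. All finite concatenations meet $K$, so $f^n|_X$ factors onto the full shift on $\#\cW$ symbols. If $\nu$ is an $f^n$-invariant probability measure on $X$, then $\mu=\frac1n\sum_{k<n}f^k_*\nu\in\cM$ and
\[
h_\nu(f^n)=nh_\mu\le nP(t)+tn\chi(\mu)=nP(t)+\int t\Phi_n\,d\nu .
\]
The variational principle for the entropy of $f^n|_X$ finishes the proof.
\end{proof}

\subsection{Telescope estimates}

Let $Q$ be a finite set of aperiodic numbers and let $M\ge1$. By continuity, if $\eta$ is small, then two visits of an orbit in $K$ to the same ball $B(q,\eta)$, $q\in Q$, are more than $M$ iterates apart. Hence there is $\eta=\eta(Q,M)>0$ such that
\begin{equation}\label{e:rare}
\#\{0\le k<n\colon \dist(x_k,Q)<\eta\}\le\#Q\,(n/M+1)\qquad(x\in K,\ n\ge1).
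\end{equation}

\begin{lemma}\label{l:telescope}
For each $\e>0$ there are $\delta\in(0,\delta_0]$ and $C$ with the following property. Let $J$ be a compact interval meeting $K$, with $|f^k(J)|\le\delta$ for $0\le k<n$, and let $y\in J$. Then
\begin{equation}\label{e:tel1}
|(f^n)'(y)|\,|J|\le Ce^{n\e}|f^n(J)| .
\end{equation}
If moreover $f^n$ has no critical point in $\interior J$, then
\begin{equation}\label{e:tel2}
\dist\big(y_n,\partial f^n(J)\big)\le Ce^{n\e}|(f^n)'(y)|\dist(y,\partial J).
\end{equation}
\end{lemma}

\begin{proof}
Both inequalities are multiplicative along the orbit, so we first consider one step. Suppose $J\subset B(c,R_0)$ for some $c\in\Crit$, and write $d=d(c)$ and $D=\max_{u\in J}|u-c|$. One quarter of $J$ lies at distance at least $D/2$ from $c$. So \eqref{e:nonflat} gives
\[
|f(J)|\ge \Lambda_0^{-1}(D/2)^{d-1}|J|/4,\qquad |f'(y)|\le\Lambda_0D^{d-1}.
\]
If $c\notin\interior J$, then $\dist(y,\partial J)\le|y-c|$. Hence $|f'|\le2^{d-1}\Lambda_0^2|f'(y)|$ between $y$ and the nearest endpoint of $J$. Thus near $\Crit$ both inequalities hold for $n=1$, with a constant $\Lambda\ge1$ independent of $\e$ in place of $Ce^{\e}$.

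Choose $M$ with $\Lambda^{\#\Crit/M}\le e^{\e/2}$, and $\eta\le R_0/2$ as in \eqref{e:rare} for $Q=\Crit$. Take $\delta\le\min\{\eta/2,\delta_0\}$ so small that $|f'|$ varies by a factor at most $e^{\e/2}$ on each interval of length at most $\delta$ that meets $K\setminus B(\Crit,\eta)$. Now pick $x\in J\cap K$ and multiply the one-step inequalities for the intervals $f^k(J)$. The factor is $\Lambda$ when $\dist(x_k,\Crit)<\eta$, and $e^{\e/2}$ otherwise. By \eqref{e:rare} the product is at most $\Lambda^{\#\Crit}e^{n\e}$.
\end{proof}

\subsection{Cylinders and conical times}\label{ss:cylinders}

Fix $\e>0$, and take $\delta$ from Lemma~\ref{l:telescope}. Choose a finite set $Q\supset\Crit\cup\,\partial V$ of aperiodic numbers such that the components of $\R\setminus Q$ meeting $K$ have length at most $\delta$. Call these components \emph{cells}. An \emph{$n$-cylinder} is a nonempty set of the form
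\[
\{y\colon y_k\in T_k\text{ for }0\le k<n\},\qquad T_0,\dots,T_{n-1}\text{ cells}.
\]
It is an open interval on which $f^n$ has no critical point. Each of its endpoints is mapped into $Q$ by some $f^k$ with $0\le k<n$.

In this subsection $x$ ranges over the points of $K$ whose orbit avoids $Q$. This omits only countably many points. Let $Z_n(x)$ be the $n$-cylinder containing $x$, and put $Z_0(x)=\R$. Given $r>0$, we call $j$ a \emph{conical time} for $x$ if $j=0$ or $f^j(Z_j(x))\supset B(x_j,r)$.

\begin{lemma}\label{l:tails}
There are $r>0$ and $C$ with the following property. For each $n$ one can assign to every $x$ a conical time $j(x)\le n$ so that, for all $j$ and $Z$, the set $\{x\colon j(x)=j,\ Z_j(x)=Z\}$ meets at most $Ce^{n\e}$ of the $n$-cylinders.
\end{lemma}

\begin{proof}
Let $M$ be large, to be fixed below, and let $\eta=\eta(Q,M)$. Choose $r$ so small that, on the closure of any $m$-cylinder with $1\le m\le M$, the inequality $|f^m(u)-f^m(v)|<r$ implies $|u-v|<\eta$.

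Suppose $m$ is not conical for $x$. Then $|f^m(w)-x_m|<r$ for an endpoint $w$ of $Z_m(x)$, and $f^k(w)\in Q$ for some $k<m$. This point $f^k(w)$ is an endpoint of $Z_{m-k}(x_k)$. Consequently:
\begin{itemize}
\item $Z_{m-k}(x_k)$ is one of the at most $2\#Q$ cylinders of order $m-k$ that have an endpoint in $Q$;
\item either $m-k>M$ or $\dist(x_k,Q)<\eta$.
\end{itemize}
Start from $m=n$ and repeat the step $m\mapsto k$ until a conical time is reached. We obtain $n=n_0>n_1>\dots>n_s=:j(x)$. By the second property and \eqref{e:rare},
\[
s\le s_0:=(\#Q+1)\,n/M+\#Q .
\]
By the first property, once $j$ and $Z_j(x)$ are given, the number of possibilities for $Z_n(x)$ is at most
\[
\sum_{s\le s_0}\binom ns(2\#Q)^s\le\lambda^{-s_0}(1+2\lambda\#Q)^n
\qquad\text{for any }\lambda\in(0,1).
\]
Choose $\lambda$ with $1+2\lambda\#Q\le e^{\e/2}$, and then $M$ with $\lambda^{-(\#Q+1)/M}\le e^{\e/2}$.
\end{proof}

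We keep this value of $r$.

\begin{lemma}\label{l:heads}
For each $t\in\R$ there is $C$ such that the following holds for all $j\ge1$ and $u\in\R$. The points $x\in V$ for which $j$ is conical and $t\Phi_j(x)\le u$ lie in at most $C\exp\big(jP(t)+u+2|t|j\e\big)$ of the $j$-cylinders.
\end{lemma}

\begin{proof}
In each of these cylinders $Z$ pick one such point $x$. We have $Z\subset V$, because $\partial V\subset Q$. Let $J\subset Z$ be the interval that $f^j$ maps onto $\overline B(x_j,r/2)$. Applied to $\overline Z$, the inequalities \eqref{e:tel1} and \eqref{e:tel2} give
\[
C^{-1}e^{-j\e}\le|(f^j)'(y)|\,|Z|\le Ce^{j\e}\qquad\text{for all }y\in J.
\]
Hence $|\Phi_j-\Phi_j(x)|\le2j\e+C$ on $J$. Apply Lemma~\ref{l:closing} to the intervals $J$, with $\eta=r/2$. A definite proportion of them contain loops of a common order $j+m$, where $m\le C$, on which $t\Phi_{j+m}\le u+2|t|j\e+C$. Lemma~\ref{l:horseshoe} bounds the number of these loops.
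\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Upper bound}

\begin{proposition}\label{p:upper}
Let $0<a\le b$ and $t\in\R$, and put
\[
H=\max\{0,\ P(t)+ta,\ P(t)+tb\}.
\]
Then the set $X=\{x\in K\colon a\le\overline\chi(x)\le b\}$ satisfies $\dimH X\le H/a$.
\end{proposition}

\begin{proof}
Clearly $X\subset K^*$. By Lemma~\ref{l:connect}(b), every point of $X$ has an iterate in some $f^m(X\cap V)$. Near points of $K^*$ all iterates are local diffeomorphisms, so $\dimH X=\dimH(X\cap V)$.

Fix $\e\in(0,a/2)$ and use the notation of Subsection~\ref{ss:cylinders}. Let $Y_n$ be the set of $x\in K\cap V$ whose orbit avoids $Q$ and which satisfy
\[
\Phi_n(x)\ge n(a-\e),\qquad \Phi_j(x)\le jb+n\e\quad\text{for }0\le j\le n.
\]
Apart from countably many, all points of $X\cap V$ belong to infinitely many $Y_n$. We claim that
\begin{equation}\label{e:budget}
jP(t)+t\Phi_j(x)\le n(H+2|t|\e)+C\qquad(x\in Y_n,\ 0\le j\le n).
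\end{equation}
For $t\ge0$ the left side is at most $j(P(t)+tb)+tn\e$, and the claim follows. For $t<0$, Lemma~\ref{l:sup} gives
\[
\Phi_j(x)=\Phi_n(x)-\Phi_{n-j}(x_j)\ge na-(n-j)\chi_{\sup}-2n\e-C .
\]
Since $-t\chi_{\sup}\le P(t)$, the left side of \eqref{e:budget} is then at most $n(P(t)+ta)+2|t|n\e+C$. This proves the claim.

By \eqref{e:budget} and Lemma~\ref{l:heads}, the points of $Y_n$ for which a given $j\le n$ is conical lie in at most $Ce^{n(H+4|t|\e)}$ sets $Z_j(x)$. This is also true for $j=0$, as $H\ge0$. By Lemma~\ref{l:tails}, the set $Y_n$ therefore meets at most
\[
C(n+1)\,e^{n(H+4|t|\e+\e)}
\]
of the $n$-cylinders. By \eqref{e:tel1} each of them has length at most $Ce^{-n(a-2\e)}$. Summing over $n\ge n_0$ and letting $n_0\to\infty$, we obtain
\[
\dimH X\le\frac{H+4|t|\e+\e}{a-2\e}.
\]
Now let $\e\to0$.
\end{proof}

Take $a=b=\beta$ and the infimum over $t$. This gives the upper bound in \eqref{e:main}, for the whole set $\{\overline\chi=\beta\}$. If $b<\chi_{\inf}$, then $H=0$ for large $t$ by \eqref{e:asymptotes}. A countable union of intervals $[a,b]$ then gives \eqref{e:dimzero}.

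\subsection{Lower bound -- realizable pairs}

\begin{definition}
A pair $(h,\chi)\in\R^2$ is \emph{realizable} if for every $\e>0$ there are $n\ge1$ and at least $e^{n(h-\e)}$ disjoint loops of order $n$ on which $|\Phi_n-n\chi|\le n\e$.
\end{definition}

The set $\cG$ of realizable pairs is closed, and it is stable under decreasing $h$. Given two families of loops, of orders $n$ and $n'$, we can concatenate $n'$ loops of the first with $n$ loops of the second in all possible ways. So $\cG$ contains the midpoint of any two of its points. Hence it is convex.

\begin{proposition}\label{p:ergodic}
If $\mu\in\cM$ is ergodic, then $(h_\mu,\chi(\mu))\in\cG$.
\end{proposition}

\begin{proof}
Write $h=h_\mu$ and $\chi=\chi(\mu)$.

\smallskip\noindent\textbf{Case 1. $\chi>0$.}
Apply Lemma~\ref{l:connect}(b) to a point of $K^*\cap\supp\mu$. We find $z\in\supp\mu$, $\rho>0$, and $m\ge0$ such that $f^m$ maps an interval of $V$ diffeomorphically onto $\overline B(z,2\rho)$. Put $\kappa=\mu(B(z,\rho))/4>0$ and fix $\e\in(0,\chi)$.

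By Lemma~\ref{l:pesin}, Birkhoff's theorem, and (F2), there are $A,\delta>0$ such that for all large $n$ the points $x\in K^*\cap B(z,\rho)$ with
\[
A_n(x)\le A|(f^n)'(x)|,\qquad |\Phi_n(x)-n\chi|\le n\e,\qquad \mu(B_n(x,\delta))\le e^{-n(h-\e)}
\]
form a set of measure at least $\kappa$. A maximal $(n,\delta)$-separated subset $E$ of this set has at least $\kappa e^{n(h-\e)}$ points.

Let $r=\min\{c_0/A,\ \delta/(4LA)\}$, and for $x\in E$ let $J_x=\overline B\big(x,r/|(f^n)'(x)|\big)$. By Lemma~\ref{l:linear} we have $f^n(J_x)\supset B(x_n,r/2)$, and $|\Phi_n-n\chi|\le n\e+\log2$ on $J_x$. Moreover, for $y\in J_x$ and $k<n$,
\[
|y_k-x_k|\le 2r\,\frac{|(f^k)'(x)|}{|(f^n)'(x)|}\le 2rLA\le\frac\delta2 .
\]
So the intervals $J_x$ are disjoint. For large $n$ they lie in $B(z,2\rho)$. Pull them back into $V$ by $f^m$ and apply Lemma~\ref{l:closing}. This changes the order, the logarithm of the number of intervals, and the logarithm of the derivative by amounts bounded independently of $n$. Letting $n\to\infty$ and then $\e\to0$, we get $(h,\chi)\in\cG$.

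\smallskip\noindent\textbf{Case 2. $\chi=0$ and $\mu$ is carried by a periodic orbit.}
Let $k$ be the period and $\psi=f^{2k}$. By Lemma~\ref{l:connect}(b), some point $q$ of the orbit has a neighborhood that is the diffeomorphic image of an interval of $V$ under an iterate of $f$. We have $\psi'(q)=1$, and $K$ accumulates at $q$, say from the right. Inside this neighborhood choose $T=[q,q+\rho]$ so short that $\psi$ is defined on $T$, $|\log\psi'|\le\e$ on $T$, and $\bigcup_{j<2k}f^j(T)$ does not cover $K$.

The inclusion $\psi(T)\subset T$ would contradict transitivity. Hence $\psi(T)\supset T$. So for every $i$ the iterate $\psi^i$ maps $(\psi|_T)^{-i}(T)\subset T$ diffeomorphically onto $T$, with $|\log(\psi^i)'|\le i\e$. The image $T$ contains a fixed ball centered in $K$. Pull this single interval back into $V$ and apply Lemma~\ref{l:closing} as before. We get $(0,0)\in\cG$.

\smallskip\noindent\textbf{Case 3. $\chi=0$ in general.}
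Here $h=0$ by (F1), and $\chi(x)=0$ for $\mu$-almost every $x$. Proposition~\ref{p:periodic} below, whose proof uses only Sections~\ref{s:tools} and~\ref{s:prelim}, provides periodic points $q\in K$ with $\chi(q)$ arbitrarily close to $0$. By Cases 1 and 2 we have $(0,\chi(q))\in\cG$. As $\cG$ is closed, $(0,0)\in\cG$.
\end{proof}

\begin{corollary}\label{c:legendre}
If $\gamma\in[\chi_{\inf},\chi_{\sup}]$ and $\gamma>0$, then $(\gamma F(\gamma),\gamma)\in\cG$.
\end{corollary}

\begin{proof}
Otherwise there are $a,b\in\R$ with
\[
\sup_{(h,\chi)\in\cG}(ah+b\chi)<a\gamma F(\gamma)+b\gamma .
\]
Since $h$ can be decreased at will, $a\ge0$. By Proposition~\ref{p:ergodic}, the left side is at least $ah_\mu+b\chi(\mu)$ for every ergodic $\mu$. If $a=0$, this contradicts $\gamma\in[\chi_{\inf},\chi_{\sup}]$. If $a>0$, then $t=-b/a$ satisfies $P(t)+t\gamma<\gamma F(\gamma)$, contrary to the definition of $F$.
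\end{proof}

\subsection{Lower bound -- regular, boundary, and irregular parts}

The lower bound in \eqref{e:main} is void if $\alpha<\chi_{\inf}$, and \eqref{e:zero} is void if $\chi_{\inf}>0$. So both follow from the next statement.

\begin{proposition}\label{p:lower}
If $\chi_{\inf}\le\alpha\le\beta\le\chi_{\sup}$, then $\cL(\alpha,\beta)$ is nonempty and has Hausdorff dimension at least $s=\min\{F(\alpha),F(\beta)\}$.
\end{proposition}

\begin{proof}
\textbf{1. Construction.}
Let $\gamma_i=\alpha$ for odd $i$ and $\gamma_i=\beta$ for even $i$, except that a value $0$ is replaced by $\chi_{\sup}/i>0$. Then $\liminf F(\gamma_i)\ge s$. Apply Corollary~\ref{c:legendre} with $\e=\gamma_i/(2i)$. We get nonempty finite families $\cW_i$ of disjoint loops, of order $n_i$, such that
\begin{gather}
n_i\gamma_i\big(1-\tfrac1{2i}\big)\le\Phi_{n_i}\le n_i\gamma_i\big(1+\tfrac1{2i}\big)=:\lambda_i
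\quad\text{on }\textstyle\bigcup\cW_i,\label{e:rates}\\
\liminf_{i\to\infty}\lambda_i^{-1}\log\#\cW_i\ge s.\label{e:counts}
\end{gather}
Choose $D_i\ge n_i$ such that $|\Phi_k|\le D_i$ on $\bigcup\cW_i$ for $k\le n_i$, and distinct members of $\cW_i$ are at least $e^{-D_i}$ apart. Then choose positive integers $R_i$ inductively with
\begin{equation}\label{e:repeat}
R_i\lambda_i\ge iD_{i+1},\qquad R_in_i\ge i\sum_{j<i}R_jn_j .
\end{equation}
Let $i(1)\le i(2)\le\cdots$ be the sequence in which each $i$ occurs $R_i$ times, and put
\[
\tau_k=\sum_{j\le k}n_{i(j)},\qquad \sigma_k=\sum_{j\le k}\lambda_{i(j)},\qquad M_k=\prod_{j\le k}\#\cW_{i(j)} .
\]
Then $\sigma_k\to\infty$ and $\sigma_k\le 2\chi_{\sup}\tau_k$. By \eqref{e:repeat} and \eqref{e:counts},
\begin{equation}\label{e:negligible}
D_{i(k+1)}=o(\sigma_k),\qquad \liminf_{k\to\infty}\sigma_k^{-1}\log M_k\ge s .
\end{equation}

An \emph{interval of level $k$} is a concatenation of loops $W_1,\dots,W_k$ with $W_j\in\cW_{i(j)}$. These are $M_k$ disjoint loops of order $\tau_k$, on which $\sigma_k/3\le\Phi_{\tau_k}\le\sigma_k$. Let $X\ne\emptyset$ be the set of points that lie in an interval of every level. The intervals meet $K$ and their lengths tend to zero, so $X\subset K$.

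\smallskip\noindent\textbf{2. Exponents.}
Let $x\in X$ and $\tau_k\le n<\tau_{k+1}$. By \eqref{e:rates} and \eqref{e:negligible},
\[
\frac{\Phi_n(x)}n=\frac1{\tau_k}\sum_{j\le k}n_{i(j)}\gamma_{i(j)}+o(1).
\]
These weighted means accumulate only in $[\alpha,\beta]$. For $k=R_1+\dots+R_i$ the mean equals $\gamma_i+O(1/i)$, by \eqref{e:repeat}. Hence $x\in\cL(\alpha,\beta)$.

\smallskip\noindent\textbf{3. Dimension.}
We may assume $s>0$. Let $\nu$ be the probability measure on $X$ that gives mass $1/M_k$ to each interval of level $k$. It has no atoms. Let $E\subset X$ be a Borel set of small positive diameter, and let $k$ be the highest level at which $E$ lies in one interval. Then $f^{\tau_k}(E)$ meets two members of $\cW_{i(k+1)}$. So
\[
\diam E\ge e^{-\sigma_k-D_{i(k+1)}},\qquad \nu(E)\le1/M_k .
\]
As $\diam E\to0$ we have $k\to\infty$. Thus \eqref{e:negligible} shows that for each $s'<s$ we have $\nu(E)\le(\diam E)^{s'}$ whenever $\diam E$ is small enough. The mass distribution principle gives $\dimH X\ge s$.
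\end{proof}

\section{On the completeness of the spectrum}\label{s:complete}

A periodic orbit in $K$ has exponent at least $\chi_{\inf}$. The following proposition therefore implies \eqref{e:small}. It was also the statement needed in Case 3 of Proposition~\ref{p:ergodic}, so it completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{p:periodic}
Suppose that $x\in K$ and that $\chi=\chi(x)$ exists and is finite. Then for every $\e>0$ there is a periodic point $q\in K$ with $\chi(q)\le\chi+3\e$.
\end{proposition}

\begin{proof}
We have $x\in K^*$, and by Lemma~\ref{l:connect}(b) we may assume $x\in\interior V$. Since $\log|f'(x_k)|=\Phi_{k+1}(x)-\Phi_k(x)=o(k)$, the $k$th term of $A_n(x)$ is $e^{k\chi+o(k)}$.

\smallskip\noindent\textbf{1. The exponent is nonnegative.}
If $\chi<0$, then $A_n(x)$ is bounded. By Lemma~\ref{l:linear} there is a ball $B$ centered at $x$ on which all iterates are defined, with $|f^n(B)|\to0$. But $B$ contains a branch of some order $m$, so $f^{m+2\ell i}(B)\supset V$ for all $i$. This is a contradiction.

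If a periodic orbit in $K$ is not hyperbolic repelling, then its exponent is $0\le\chi$ and we are done. If the limit set $\omega(x)$ is finite, then it is a periodic orbit. This orbit is disjoint from $\Crit$, so its exponent is $\chi$ and we are done again. From now on we assume that (F3) applies and that $\omega(x)$ is infinite.

\smallskip\noindent\textbf{2. A periodic point.}
Take $\delta<\dist(x,\partial V)$ as in Lemma~\ref{l:telescope}, and then $r$ as in (F3). For all but finitely many $z\in K$, both $(z-r,z)$ and $(z,z+r)$ meet $K$. Choose such a point $z$ in $\omega(x)$. There is $\eta\in(0,r)$ such that each of the intervals $(z-r,z-\eta)$ and $(z+\eta,z+r)$ contains a ball of radius $\eta$ centered in $K$.

Consider any large $n$ with $|x_n-z|<\eta$. Let $J$ be the closure of the component of $f^{-n}(B(z,r))$ that contains $x$. By (F3) we have $|f^k(J)|\le\delta$ for $0\le k\le n$. So $J\subset V$, the map $f^n$ is defined on $J$, and it sends the endpoints of $J$ to $\{z-r,z+r\}$. The interval $f^n(J)$ also contains $x_n$, and hence it contains one of the two balls above. By Lemma~\ref{l:connect}(a) it contains a branch of order $m$, where $m$ is bounded independently of $n$. Thus $f^{n+m}$ is defined on a compact subinterval of $J$ and maps it onto $V\supset J$. By \eqref{e:fixed}, $f^{n+m}$ has a fixed point $q\in J\cap K$.

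\smallskip\noindent\textbf{3. Its multiplier.}
Put $\rho=e^{-n(\chi+\e)}$. Since $\chi\ge0$, we have $A_n(x)\le e^{n\chi+o(n)}$. For large $n$, Lemma~\ref{l:linear} therefore gives
\[
f^n(B(x,\rho))\subset B\big(x_n,e^{-n\e/2}\big)\subset B(z,r).
\]
Hence $|J|\ge\rho$. Inequality \eqref{e:tel1} holds at every point of $J$, in particular at $q$, and yields
\[
|(f^{n+m})'(q)|\le L^m\,Ce^{n\e}\,\frac{2r}{\rho}\le Ce^{n(\chi+2\e)} .
\]
For large $n$ we conclude that $\chi(q)\le\chi+3\e$.
\end{proof}

\end{document}
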